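# A Short Proof of the Hardness of Recognizing Wheeler Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Wheeler graphs [Gagie *et al.*, Theor. Comput. Sci., 2017] are edge labeled graphs that can be indexed in the manner of the Burrows-Wheeler transform. Gibney and Thankachan proved that recognizing them is NP-complete. Their reduction, like its recent refinement by Hashimoto, copies a permutation through a sequence of layers and attaches a betweenness gadget to each layer. We give a reduction with no such layers or gadgets: it builds a tree and glues together some pairs of leaves. One short lemma about these graphs yields the following.

- Recognition is NP-complete for every alphabet size $\sigma\ge 2$, even on DAGs with a single source. The proof needs no case analysis.
- Changing the top of the tree gives Hashimoto's strengthening to out-degree three, and hence NP-completeness on $d$-NFAs for every $d\ge3$.
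- For every $\varepsilon>0$, it is NP-hard to distinguish Wheeler graphs with $e$ edges from graphs that remain non-Wheeler after any $e^{1-\varepsilon}$ edges are deleted.

## 1 Introduction

Many compressed indexes for strings, trees and automata work by sorting vertices according to the strings that reach them. Gagie, Manzini and Sirén [3] isolated the conditions that such an ordering must meet, called the graphs admitting one *Wheeler graphs*, and asked how they can be recognized.

Gibney and Thankachan [4] showed that recognition is NP-complete, already for DAGs over two labels. Their reduction from Betweenness makes one copy of the ground set per constraint and attaches to each copy a gadget with three vertices and five edges. Its verification goes through the positions of the copies, ten pairs of gadget edges, and four forbidden orders. With a second reduction they proved hardness when at most five equally labeled edges leave any vertex of a single-source graph. Hashimoto [6] recently lowered five to three, keeping the layers and the gadget. This bound is optimal unless P = NP, by an algorithm of Alanko *et al.* [1].

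The proof given here starts from the fact that every tree is a Wheeler graph. In the standard ordering of a tree, the only freedom lies in breaking ties between vertices reached by the same string. If exactly three leaves are reached by some string and we glue two of them together, the third can no longer lie between those two. Constraints of this one kind already make the problem hard.

### 1.1 Wheeler Graphs

We write $(u,v,\ell)$ for an edge from $u$ to $v$ with label $\ell\in\{1,\dots,\sigma\}$.

**Definition 1** ([3]). A total order on the vertices of an edge labeled directed graph is *proper* if the vertices of in-degree zero come first and any two edges $(u,v,\ell)$ and $(u',v',\ell')$ satisfy:

- **(i)** if $\ell<\ell'$, then $v<v'$;
- **(ii)** if $\ell=\ell'$ and $u<u'$, then $v\le v'$.

A *Wheeler graph* is a graph that has a proper ordering.

We use three standard properties and include their proofs.

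**Property 1.** *In a proper ordering, two vertex-disjoint paths that spell the same string end in the same relative order as they start.*

*Proof.* Apply (ii) one step at a time. Disjointness excludes equality. ∎

Trees are rooted, with edges directed away from the root. A *drawing* of a tree is a left-to-right order on the children of each vertex. It induces a left-to-right order on the vertices of each depth. The *string of a vertex* is the one spelled by the path from the root to it. The *co-lexicographic order* on strings is the dictionary order of their reversals.

**Property 2.** *Given a drawing of a labeled tree, sort the vertices co-lexicographically by their strings, breaking ties from left to right. This ordering is proper.*

*Proof.* The root has the empty string and comes first. Axiom (i) holds because last letters are compared first. Axiom (ii) holds because moving from two vertices to children along the same label preserves both the comparison of their strings and, in a tie, their left-to-right order. ∎

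**Property 3.** *If two sinks with the same inbound label are consecutive in a proper ordering, then gluing them into one vertex leaves the ordering proper.*

*Proof.* The only change is that one strict inequality between heads of edges becomes an equality. Axiom (ii) allows this, and (i) does not compare these two heads. ∎

### 1.2 Problem Definitions

**Problem 1 (Wheeler Graph Recognition).** Decide whether a given edge labeled directed graph has a proper ordering.

**Problem 2 (Wheeler Graph Violation, WGV).** Delete as few edges as possible from a given edge labeled directed graph so that the result is a Wheeler graph.

Problem 1 is in NP, since a proposed ordering can be checked in polynomial time. Only hardness remains to be shown.

### 1.3 Our Contribution

- Section 2 reproves the main theorem of [4]. The choice of Betweenness, and the idea of carrying an order along equally labeled edges to the place where a constraint is checked, come from that paper. The change is that each constraint gets its own string, which only its three elements follow. The constraint is then imposed by a single gluing, and the proper ordering comes from sorting. For $k$ constraints on $n$ elements, the size drops from $\Theta(nk)$ to $O(n+k\log k)$.
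- Section 3 derives the theorem of [6] from the same lemma. Hanging the variables from a path follows [4, 6], and our clause encoding is a symmetric form of Hashimoto's. We dispense with the negated literals, their consistency constraints, and the table of truth assignments.
- Section 4 applies the construction to WGV, for which [4] ruled out constant-factor approximation under the Unique Games Conjecture.

Property 2 is the ordering behind the XBW transform [2, 3]. Merging consecutive vertices is familiar from the minimization of Wheeler automata [1]. Szykuła [9] proved a related hardness result, for ordering the states of an automaton so that every letter acts monotonically. The only results we use without proof are the NP-completeness of Betweenness [7] and of monotone NAE-3SAT [8].

## 2 NP-completeness of Wheeler Graph Recognition

**Theorem 1** ([4]). *For every $\sigma\ge2$, Wheeler Graph Recognition is NP-complete, even on DAGs with a single source.*

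### 2.1 The Betweenness Problem

An instance of Betweenness is a finite set $T$ with a list of triples $(a,b,c)$ of distinct elements. The question is whether $T$ can be totally ordered so that $b$ lies between $a$ and $c$ in every triple. This is NP-complete [7].

For distinct $a,b,c\in T$, say that an ordering *passes the test* $ab|c$ if $c$ does not lie between $a$ and $b$. Exactly one of three elements is in the middle, so $b$ lies between $a$ and $c$ iff both $ab|c$ and $bc|a$ are passed. It is therefore NP-hard to decide whether some ordering passes all tests in a given list. This form of the problem is known as Non-Betweenness (see [5]).

### 2.2 Reduction from Betweenness to Wheeler Graph Recognition

Suppose we are given $k\ge 1$ tests on $T$. Choose distinct nonempty strings $w_1,\dots,w_k$ of equal length, say of length $\lceil\log_2(k+1)\rceil$ over $\{1,2\}$. This is the only place where $\sigma\ge2$ is needed.

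A *base tree* is a tree whose edges are all labeled $1$ and whose leaves are the elements of $T$, all at the same depth $h$. For Theorem 1 it is just the star, a root with an edge to each element. From a base tree $B$, build a graph $G$ in two steps.

1. Below each $t\in T$, hang the trie of those strings $w_j$ for which the $j$-th test mentions $t$. Let $t\cdot w_j$ denote the leaf of this trie reached by $w_j$.
2. For each $j$, if the $j$-th test is $ab|c$, glue $a\cdot w_j$ to $b\cdot w_j$.

Every edge increases the depth by one, so $G$ is a DAG, and all of its vertices are reachable from the root. It has $O(k\log k)$ edges outside $B$.

For example, take the star on $\{a,b,c,d\}$ and the tests $ab|c$ and $cd|a$, with $w_1=1$ and $w_2=2$. The order $a<b<c<d$ passes both tests and gives the proper ordering

$$\text{root},\quad a,\ b,\ c,\ d,\quad (a\cdot1=b\cdot1),\ c\cdot1,\quad a\cdot2,\ (c\cdot2=d\cdot2).$$

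**Lemma 2.**

- **(a)** *Every proper ordering of $G$, restricted to $T$, passes all the tests.*
- **(b)** *If $B$ has a drawing whose leaves, read from left to right, pass all the tests, then $G$ is a Wheeler graph.*

*Proof.* Let $ab|c$ be the $j$-th test.

(a) Suppose the test fails, say $a<c<b$. The path spelling $w_j$ from $c$ is disjoint from the paths spelling $w_j$ from $a$ and from $b$. Property 1 gives $a\cdot w_j<c\cdot w_j<b\cdot w_j$. This is impossible, because the first and last are the same vertex.

(b) Extend the drawing arbitrarily to the tree built in Step 1, and order that tree by Property 2. The only vertices with string $1^hw_j$ are $a\cdot w_j$, $b\cdot w_j$ and $c\cdot w_j$. They are therefore consecutive, and they appear in the left-to-right order of $a,b,c$. The test is passed, so $a\cdot w_j$ and $b\cdot w_j$ are next to each other. By Property 3, the gluings in Step 2 keep the ordering proper. ∎

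*Proof of Theorem 1.* Let $B$ be the star. Its leaves can be drawn in any order, so by Lemma 2, $G$ is a Wheeler graph iff some ordering of $T$ passes all the tests. ∎

## 3 NP-completeness of Wheeler Graph Recognition on $d$-NFAs

**Definition 2.** A *$d$-NFA* is an edge labeled graph with a single source that reaches every vertex, in which no vertex has more than $d$ outbound edges of any one label.

In Section 2, only the root has two outbound edges with the same label. To bound $d$, it thus suffices to replace the star by a base tree of small degree.

**Theorem 3** ([6]). *Wheeler Graph Recognition is NP-complete on single-source DAGs with two labels and out-degree at most three. In particular, it is NP-complete on $d$-NFAs for every $d\ge3$.*

We reduce from monotone NAE-3SAT, which is NP-complete [8]. The input consists of variables $x_1,\dots,x_n$ and $m\ge1$ clauses, each a triple of unnegated variables. The question is whether some assignment gives every clause both a true and a false variable.

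The reduction rests on one observation about three elements $p,q,r$. The comparisons

$$p<q,\qquad q<r,\qquad r<p$$

cannot all be true or all be false. The six orderings of $p,q,r$ give six different patterns of truth values, so every not-all-equal pattern occurs.

Build the base tree $B$ and the tests as follows, with all edges labeled $1$.

- Start with a path $s_1\to s_2\to\dots\to s_{n+m}$, rooted at $s_1$.
- For $1\le i\le n$, give $s_i$ a new child, the leaf $x_i$.
- For $1\le j\le m$, give $s_{n+j}$ a new child that has three children of its own. These are the *clause leaves* of the $j$-th clause.
- Subdivide the edges entering leaves until all leaves have depth $n+m+1$.
- For each clause $(x,y,z)$, with clause leaves $p,q,r$, create the tests $xp|q$, $\;yq|r$ and $zr|p$.

Construct $G$ as in Section 2.2, with strings over $\{1,2\}$. It has polynomial size and out-degree at most three. Theorem 3 follows from the next lemma.

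**Lemma 4.** *$G$ is a Wheeler graph iff the formula has a not-all-equal assignment.*

*Proof.* Say that an ordering of the leaves of $B$ *represents* an assignment if the true variables precede all clause leaves and the false variables follow all clause leaves. In such an ordering $x$ is never between $p$ and $q$, so $xp|q$ is passed iff $p$ lies between $x$ and $q$. Hence the three tests of the clause $(x,y,z)$ are passed iff

$$p<q\iff x\text{ is true},\qquad q<r\iff y\text{ is true},\qquad r<p\iff z\text{ is true}.\tag{$*$}$$

Suppose $G$ has a proper ordering. For $i\le n$, one child of $s_i$ leads to $x_i$ and the other leads to every clause leaf, along disjoint paths spelling the same string. By Property 1, $x_i$ precedes all clause leaves or follows them all. The ordering of the leaves therefore represents an assignment. By Lemma 2(a), $(*)$ holds for every clause, and by the observation the assignment is not-all-equal.

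Conversely, take a not-all-equal assignment. Draw the branch leading to $x_i$ to the left of $s_{i+1}$ if $x_i$ is true, and to the right otherwise. The left-to-right order of the leaves then represents the assignment. By the observation, the three branches of each clause can be arranged so that $(*)$ holds. All tests are now passed, and Lemma 2(b) applies. ∎

## 4 The Wheeler Graph Violation Problem is Hard to Approximate

The optimum of WGV is zero exactly on Wheeler graphs. Theorem 1 alone therefore excludes every constant-factor approximation unless P = NP. The small size of our graphs also gives a large additive gap.

**Theorem 5.** *For every $\varepsilon>0$, it is NP-hard to distinguish DAGs with two labels and $e$ edges whose WGV optimum is $0$ from those whose optimum exceeds $e^{1-\varepsilon}$.*

*Proof.* We may assume $\varepsilon<1$. Take an instance with $k$ tests on a set $T$, and let $M=|T|+k$. Fix an integer $\gamma>2/\varepsilon$. Apply the reduction of Theorem 1 to the disjoint union of $K=M^\gamma$ copies of the instance. The graph has $e=O(KM\log(KM))=O(K^{1+2/\gamma})$ edges, so $e^{1-\varepsilon}<K$ once $M$ exceeds a constant.

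If some ordering passes the original tests, then the same is true of the union, and the graph is a Wheeler graph. Conversely, suppose that deleting fewer than $K$ edges leaves a Wheeler graph. The tries of some copy are untouched, and the proof of Lemma 2(a), applied to that copy, gives an ordering that passes the original tests. ∎

## 5 Open Problems

- For fixed $\sigma$, recognition on a graph $(V,E)$ can be done in time $2^{O(|V|+|E|)}$ [4]. Can the logarithmic factor in our reduction be removed, so as to give a matching lower bound under the Exponential Time Hypothesis?
- The base tree of Section 3 has quadratic size. Is there a smaller reduction for 3-NFAs, or does bounded non-determinism permit a sub-exponential algorithm?
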